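\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\D{\mathcal{D}}
\newcommand\supp{\operatorname{supp}}
\newcommand\ur{\underline{r}}
\newcommand\ldim{\underline{\dim}_{\mathrm{loc}}}
\newcommand\udimH{\overline{\dim}_H\,}

\begin{document}

\title[Approximation by mixing orbits]{A short proof of the dimension formula for Diophantine approximation by mixing orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a summably mixing system with an exact-dimensional invariant measure, Daviaud computed the Hausdorff dimension of the set of points that a typical orbit approximates at a prescribed rate. We give a short, self-contained proof of this theorem. It consists of one second moment computation and the Baire category theorem, and uses no mass transference principle. The same computation gives Daviaud's second theorem, on radii $n^{-\delta}$ and measures that need not be exact-dimensional, with summable mixing in place of super-polynomial mixing.
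\end{abstract}

\maketitle

\section{Introduction}

A basic problem of metric Diophantine approximation is to measure the set of points that come close, infinitely often, to the terms of a given sequence. For the rationals it goes back to Khintchine, Jarn\'ik and Besicovitch, and the usual tool today is the mass transference principle of Beresnevich and Velani \cite{BV}.

In the dynamical version the sequence is an orbit. Let $T:\R^d\to\R^d$ preserve a probability measure $\mu$, let $\ur=(r_n)_{n\ge1}$ be a non-increasing sequence of radii, and put
\[
E(x,\ur)=\{y:\|y-T^nx\|_\infty\le r_n\text{ for infinitely many }n\}.
\]
Covering this set by the balls that define it shows that, for every $x$,
\begin{equation}\label{upper}
\dim_H E(x,\ur)\le s_{\ur}:=\inf\Big\{s>0:\sum_{n\ge1}r_n^s<\infty\Big\}.
\end{equation}
The question is whether equality holds for $\mu$-almost every $x$.

For $r_n=n^{-\delta}$ and a Gibbs measure $\mu$, Fan, Schmeling and Troubetzkoy \cite{FST} treated the doubling map, and Liao and Seuret \cite{LS} treated expanding Markov maps. In both cases the dimension is $1/\delta$ when $1/\delta\le\dim\mu$. Persson and Rams \cite{PRa} replaced the Markov property by summable decay of correlations, in the range of exponents where $\mu$ obeys a uniform Frostman bound. Persson \cite{P} later gave a lower bound that depends on the coarse multifractal spectrum of $\mu$.

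When the orbit is replaced by independent points of law $\mu$, the exact-dimensional case with $r_n=n^{-\delta}$ is due to Ekstr\"om and Persson \cite{EP}. J\"arvenp\"a\"a, J\"arvenp\"a\"a, Myllyoja and Stenflo \cite{JJMS} then proved equality in two situations:
\begin{itemize}
\item[(A)] $\mu$ is exact-dimensional and $s_{\ur}\le\dim\mu$;
\item[(B)] $r_n=n^{-\delta}$ and $1/\delta\le\udimH\mu$.
\end{itemize}

Daviaud \cite{D} established both statements for orbits. His main theorem is (A) for $\Sigma$-mixing systems. Its proof combines a dynamical Borel--Cantelli lemma, the Besicovitch density theorem, a full measure statement for induced maps, estimates of essential Hausdorff contents, and the mass transference principle for general measures from \cite{Dmtp}. He obtains (B) for super-polynomially mixing systems by a separate and longer argument on hitting times.

In this article we prove (A) and (B) for $\Sigma$-mixing systems, using none of these tools. Let $\nu$ be the restriction of $\mu$ to a set where it is regular. We multiply $\nu$ by the density
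\begin{equation}\label{ratio}
y\longmapsto\frac{\text{frequency of the visits of the orbit to }B(y,\rho)}{\mu(B(y,\rho))},
\end{equation}
averaged over $m$ widely separated scales $\rho$. The resulting measure lives on the approximating balls, and its mean is exactly $\nu$. Mixing shows that its variance, in an energy norm, is $O(1/m)$. A short Baire category argument turns this into the lower bound for the dimension.

The approach belongs to the energy method for limsup sets, and the closest earlier arguments are the following. Persson and Reeve \cite{PRe}, building on Falconer \cite{F}, bounded the dimension of a limsup set by means of weakly convergent measures of bounded energy. Our Lemma~\ref{lem} is a relative of their lemma and of its later forms in \cite{PRa,P,EP,EJJ}. We assume convergence in norm, which makes the proof short. Persson and Rams \cite{PRa} already estimated the expected energy along an orbit using summable correlations. Combining many scales, with weights that depend on the point, is an idea of \cite{JJMS}. Working with Hausdorff contents instead of a Cantor set is also the strategy of Eriksson-Bique \cite{EB} and He \cite{He}. Finally, averaging almost orthogonal vectors to obtain norm convergence is the classical Banach--Saks device. No result from these papers is used below.

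\section{Preliminaries on dimension and mixing}

The space $\R^d$ carries the supremum norm. We write $B(y,r)$ for the closed ball, $\mathring B(y,r)$ for the open ball, $|U|$ for the diameter of $U$, and $\chi_U$ for its indicator function. The family of half-open dyadic cubes of side $2^{-k}$ is $\D_k$, and $\D=\bigcup_{k\ge0}\D_k$. A measure is \emph{carried} by a set if it vanishes on its complement.

\subsection{Dimensions and energy}

For a Borel probability measure $\mu$ and $y\in\supp\mu$, let
\[
\ldim(\mu,y)=\liminf_{r\to0}\frac{\log\mu(B(y,r))}{\log r}.
\]
The $\mu$-essential supremum of this function is $\udimH\mu$. We call $\mu$ \emph{exact-dimensional} if the lower limit is almost everywhere a limit, equal to a constant $\dim\mu$.

For $s>0$ and a finite signed Borel measure $\tau$, define the dyadic energy
\[
\|\tau\|_s^2=\sum_{U\in\D}|U|^{-s}\,\tau(U)^2 .
\]
By the Cauchy--Schwarz inequality, every family $\mathcal U\subset\D$ satisfies
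\begin{equation}\label{CS}
\sum_{U\in\mathcal U}|\tau(U)|\le\Big(\sum_{U\in\mathcal U}|U|^s\Big)^{1/2}\|\tau\|_s .
\end{equation}

\subsection{Mixing}

A \emph{system} $(T,\mu)$ is a Borel map $T:\R^d\to\R^d$ together with an invariant Borel probability measure $\mu$.

\begin{definition}\label{def}
The system is \emph{$\Sigma$-mixing} if there is a summable sequence $\phi(n)\ge0$ such that
\begin{equation}\label{mix}
\mu(A\cap T^{-n}B)\le\big(\mu(A)+\phi(n)\big)\,\mu(B)
\end{equation}
for every $n\ge1$, every ball $A$ centred in $\supp\mu$ and every Borel set $B$.
\end{definition}

In \cite[Definition 2.4]{D} the inequality is required for all balls, so every system that is $\Sigma$-mixing there is $\Sigma$-mixing here. Put $\phi(0)=1$, which makes \eqref{mix} true for $n=0$, and let $\Phi=\sum_{n\ge0}\phi(n)$. By linearity and monotone convergence, for the same balls $A$, every $n\ge0$ and every Borel function $g\ge0$,
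\begin{equation}\label{mixg}
\int_A g\circ T^n\,d\mu\le\big(\mu(A)+\phi(n)\big)\int g\,d\mu .
\end{equation}

\section{Statement of the results}

The first statement is the main theorem of \cite{D}, where it is Theorem 3.2.

\begin{theorem}\label{thmA}
Suppose that $(T,\mu)$ is $\Sigma$-mixing and $\mu$ is exact-dimensional. If $\ur$ is non-increasing and $s_{\ur}\le\dim\mu$, then
\[
\dim_H E(x,\ur)=s_{\ur}\qquad\text{for $\mu$-almost every }x.
\]
\end{theorem}

For polynomial radii, exact dimensionality is not needed.

\begin{theorem}\label{thmB}
Suppose that $(T,\mu)$ is $\Sigma$-mixing and $\udimH\mu>0$. Then for $\mu$-almost every $x$ and every $\delta\ge1/\udimH\mu$,
\[
\dim_H\{y:\|y-T^nx\|_\infty\le n^{-\delta}\text{ for infinitely many }n\}=\frac1\delta .
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thmB} contains \cite[Theorem 3.4]{D}, where $\phi$ must decay faster than every power. The version with summable $\phi$ appears to be new. The variant of the mixing hypothesis used in \cite[Theorem 7.1]{D} is treated in Section~\ref{sec:weak}.
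\end{remark}

\section{Proof of Theorem \ref{thmA}}

\subsection{A deterministic lemma}

\begin{lemma}\label{lem}
Let $s>0$ and let $\nu$ be a non-zero finite Borel measure with $\|\nu\|_s<\infty$. Let $V_1\supset V_2\supset\cdots$ be open sets, and let $\sigma_m\ll\nu$ be finite measures carried by $V_m$. If $\liminf_{m\to\infty}\|\sigma_m-\nu\|_s=0$, then $\dim_H\bigcap_mV_m\ge s$.
\end{lemma}

\begin{proof}
Suppose that $L=\bigcap_mV_m$ has dimension less than $s$, and fix $\eta>0$ with $\eta\|\nu\|_s<\nu(\R^d)$. A set with diameter in $[2^{-k-1},2^{-k})$ lies in the interior of a union of $3^d$ cubes of $\D_k$. Since $\mathcal H^s(L)=0$, there is therefore a family $\mathcal U\subset\D$ with $\sum_{U\in\mathcal U}|U|^s\le\eta^2$ whose union contains $L$ in its interior. Keeping only the maximal cubes, we may assume that they are disjoint.

Let $K$ be the complement of this union. By \eqref{CS}, $\nu(K)>0$. Hence $X=\supp(\nu|_K)$ is a non-empty closed set, and it misses $L$. We show that every $V_m\cap X$ is dense in $X$. Baire's theorem then gives $L\cap X\ne\emptyset$, a contradiction.

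Let $W$ be an open set that meets $X$. Then $\nu(W\cap K)>0$, so $W$ contains a cube $Q\in\D$ with $\nu(Q\cap K)>0$. No cube of $\mathcal U$ contains $Q$, so $Q\cap K$ is obtained from $Q$ by removing disjoint subcubes that belong to $\mathcal U$. By \eqref{CS},
\[
|(\sigma_m-\nu)(Q\cap K)|\le(1+\eta)\,\|\sigma_m-\nu\|_s .
\]
Thus $\sigma_m(Q\cap K)>0$ for arbitrarily large $m$. Now $\sigma_m$ is carried by $V_m$, and $\sigma_m(K\setminus X)=0$ because $\sigma_m\ll\nu$. So $V_m$ meets $W\cap X$ for these $m$, and hence for all $m$.
\end{proof}

\subsection{The second moment estimate}

\begin{proposition}\label{prop}
Let $(T,\mu)$ be $\Sigma$-mixing, let $\ur$ be non-increasing, and let $0<t<a<b$. Let $N_1,N_2,\dots\ge2$ be integers, put $\rho_i=N_i^{-1/t}$, and assume that
\begin{equation}\label{sparse}
N_{i+1}\ge N_i^{1+b/t}\quad\text{and}\quad r_{2N_i}>\rho_i\qquad\text{for all }i.
\end{equation}
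Assume also that, for all $y$ in a set of positive $\mu$-measure,
\begin{equation}\label{good}
\ldim(\mu,y)>a\quad\text{and}\quad\mu(B(y,\rho_i))\ge\rho_i^{\,b}\ \text{ for infinitely many }i.
\end{equation}
Then $\dim_HE(x,\ur)\ge at/b$ for $\mu$-almost every $x$.
\end{proposition}

\begin{proof}
Put $u=at/b<a$ and fix $0<s<u$. Let $F\subset\supp\mu$ be the Borel set of points $y$ that satisfy \eqref{good} and $\mu(B(y,r))\le Cr^a$ for all $r>0$. We take $C$ so large that $\mu(F)>0$, and we set $\nu=\mu|_F$. A cube $U$ that contains a point $y\in F$ lies in $B(y,|U|)$. Hence
\[
\nu(U)\le C|U|^a\quad(U\in\D),\qquad\text{and so}\qquad\|\nu\|_s^2\le C\sum_{k\ge0}2^{k(s-a)}<\infty .
\]
Below, $\E$ denotes integration in $x$ with respect to $\mu$. The constants implied by $\lesssim$ depend only on $d,a,s,u,C$ and $\Phi$.

\medskip
\noindent\textbf{Step 1: the measures.}
Fix $m\ge1$. For each $y\in F$, select the first $m$ indices $i\ge m$ for which $\mu(B(y,\rho_i))\ge\rho_i^{\,b}$. Let $F_i$ be the set of $y\in F$ for which $i$ is selected, so that $\sum_{i\ge m}\chi_{F_i}=m\chi_F$. For a Borel set $U$, define
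\[
f_i(z)=\int_{U\cap F_i}\frac{\chi_{B(y,\rho_i)}(z)}{\mu(B(y,\rho_i))}\,d\mu(y),\qquad
S_i(x)=\frac1{N_i}\sum_{N_i<n\le2N_i}f_i(T^nx),
\]
and
\[
\sigma_m^x(U)=\frac1m\sum_{i\ge m}S_i(x).
\]
As a function of $U$, this is a measure. Its density with respect to $\nu$ is the average of \eqref{ratio} over the $m$ scales selected at $y$. The density vanishes at $y$ unless $T^nx\in B(y,\rho_i)$ for some $i\ge m$ and some $N_i<n\le2N_i$. In that case $n>m$ and $\rho_i<r_n$ by \eqref{sparse}. Therefore $\sigma_m^x$ is carried by the open set
\[
V_m(x)=\bigcup_{n>m}\mathring B(T^nx,r_n).
\]
Put $p_i=\mu(U\cap F_i)$. By Fubini's theorem and invariance,
\begin{equation}\label{mean}
\E S_i=\int f_i\,d\mu=p_i,\qquad\sum_{i\ge m}p_i=m\,\nu(U),\qquad\E\,\sigma_m^x(U)=\nu(U).
\end{equation}
Taking $U=\R^d$ shows that $\sigma_m^x$ is finite for almost every $x$. From now on, $U$ is a cube of $\D$ that contains a point $y_0\in F$. On all other cubes, $\sigma_m^x$ and $\nu$ vanish.

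\medskip
\noindent\textbf{Step 2: one scale.}
Only the points $y\in B(z,\rho_i)$ contribute to $f_i(z)$. This ball is the union of $2^d$ cubes $P$ of side $\rho_i$, and $y\in P$ implies $P\subset B(y,\rho_i)$. So each $P$ contributes at most $1$, and $f_i\le2^d$. The definition of $F_i$ also gives $f_i\le\rho_i^{-b}\nu(U)$. Hence
\[
f_i\le h\,\chi_A,\qquad\text{where}\quad h=\min\{2^d,\ C\rho_i^{-b}|U|^a\},\quad A=B(y_0,|U|+\rho_i).
\]
By \eqref{mixg}, $\int f_i\cdot(f_i\circ T^n)\,d\mu\le h\,p_i\,(\mu(A)+\phi(n))$ for all $n\ge0$. Expanding the square, we get
\[
\E S_i^2\le h\,p_i\Big(\mu(A)+\frac{2\Phi}{N_i}\Big)\lesssim h\,p_i\,\big(|U|^a+\rho_i^{\,t}\big),
\]
because $\mu(A)\lesssim|U|^a+\rho_i^{\,a}$ and $\rho_i^{\,a}\le\rho_i^{\,t}=1/N_i$. For the first term we use $h\le2^d$. For the second we use $\min\{1,v\}\le v^{t/b}$, which gives $h\lesssim\rho_i^{-t}|U|^u$. Thus
\begin{equation}\label{diag}
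\E S_i^2\lesssim p_i\,|U|^u .
\end{equation}

\medskip
\noindent\textbf{Step 3: two scales.}
Let $m\le i<j$. Applying \eqref{mixg} to each ball $B(y,\rho_i)$ in the definition of $f_i$ gives
\[
\int f_i\cdot(f_j\circ T^n)\,d\mu\le\int_{U\cap F_i}\frac{\mu(B(y,\rho_i))+\phi(n)}{\mu(B(y,\rho_i))}\,p_j\,d\mu(y)\le p_ip_j\big(1+\rho_i^{-b}\phi(n)\big).
\]
By \eqref{sparse}, $2N_i\le N_j$, so all the times in $S_j$ come after those in $S_i$. Also $\rho_i^{-b}/N_j\le1/N_i\le1/m$. Averaging over the $N_j$ times in $S_j$, and then over those in $S_i$, we obtain
\begin{equation}\label{off}
\E(S_iS_j)\le p_ip_j\Big(1+\frac{\Phi\rho_i^{-b}}{N_j}\Big)\le p_ip_j\Big(1+\frac\Phi m\Big).
\end{equation}

\medskip
\noindent\textbf{Step 4: summation.}
By \eqref{mean}, \eqref{diag} and \eqref{off},
\[
\E\big(\sigma_m^x(U)-\nu(U)\big)^2=\frac1{m^2}\sum_{i,j\ge m}\E(S_iS_j)-\nu(U)^2
\lesssim\frac{\nu(U)|U|^u+\nu(U)^2}{m}\lesssim\frac{\nu(U)|U|^u}{m}.
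\]
Multiplying by $|U|^{-s}$ and summing over $U\in\D$ gives
\[
\E\,\|\sigma_m^x-\nu\|_s^2\lesssim\frac1m\sum_{k\ge0}2^{k(s-u)}\lesssim\frac1m .
\]
By Fatou's lemma, $\liminf_m\|\sigma_m^x-\nu\|_s=0$ for almost every $x$. Since $\bigcap_mV_m(x)\subset E(x,\ur)$, Lemma~\ref{lem} yields $\dim_HE(x,\ur)\ge s$. Finally, let $s\to u$ along a sequence.
\end{proof}

\subsection{End of the proof}

By \eqref{upper}, only the lower bound is at issue, and we may assume $s_{\ur}>0$. Take $0<t<s_{\ur}$ and $t<a<\dim\mu<b$.

We have $r_{2N}>N^{-1/t}$ for infinitely many $N$. Otherwise monotonicity would give $r_n=O(n^{-1/t})$, and hence $s_{\ur}\le t$. Among these $N$, choose a sequence that grows fast enough for \eqref{sparse} to hold. Since $\mu$ is exact-dimensional, almost every $y$ satisfies \eqref{good}. Proposition~\ref{prop} gives $\dim_HE(x,\ur)\ge at/b$ almost everywhere. Letting $t\to s_{\ur}$ and $a,b\to\dim\mu$ along sequences proves Theorem~\ref{thmA}. \qed

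\section{Proof of Theorem \ref{thmB}}

Put $\alpha=\udimH\mu$, fix $\delta\ge1/\alpha$, and let $r_n=n^{-\delta}$. Take $0<t<1/\delta$ and $t<a<\alpha<b$. The scales at which a ball has large measure now depend on its centre. We show that a geometric progression of exponents catches enough of them.

Choose $\lambda>1$ with $\lambda\alpha<b$, and put $M_k=\lceil\exp(\lambda^k)\rceil$ and $\ell_k=M_k^{-1/t}$. If $y\in\supp\mu$ and $\ell_{k+1}<r\le\ell_k$, then
\[
\frac{\log\mu(B(y,\ell_k))}{\log\ell_k}\le\frac{\log\mu(B(y,r))}{\log r}\cdot\frac{\log\ell_{k+1}}{\log\ell_k}.
\]
The last factor tends to $\lambda$, and $\ldim(\mu,y)\le\alpha$ almost everywhere. So almost every $y$ satisfies $\mu(B(y,\ell_k))\ge\ell_k^{\,b}$ for infinitely many $k$. Moreover, $\ldim(\mu,y)>a$ on a set of positive measure.

Choose an integer $q$ with $\lambda^q>1+b/t$. By the pigeonhole principle, there is $l\in\{0,\dots,q-1\}$ such that $N_i=M_{l+qi}$ satisfies \eqref{good} on a set of positive measure. Since $\log N_{i+1}/\log N_i\to\lambda^q$ and $\delta<1/t$, condition \eqref{sparse} holds once finitely many terms are discarded. Proposition~\ref{prop} gives $\dim_HE(x,\ur)\ge at/b$ almost everywhere. Let $t\to1/\delta$ and $a,b\to\alpha$ along sequences. Together with \eqref{upper}, this proves the formula for the fixed $\delta$.

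The sets decrease as $\delta$ increases. Hence the lower bound for all rational $\delta>1/\alpha$ implies the lower bound for all $\delta\ge1/\alpha$, on a single set of full measure. \qed

\section{Some complements}

\subsection{A weaker mixing hypothesis}\label{sec:weak}

In \cite[Theorem 7.1]{D}, mixing is assumed only for small sets and up to a multiplicative constant. Such a constant also appears in \cite{Dslow}. Our argument covers this variant with one more step, which is the only place where ergodicity is used.

\begin{proposition}
Let $(T,\mu)$ be ergodic, let $\gamma\ge1$, let $\phi$ be summable, and let $R\ge0$ be a Borel function that is positive almost everywhere. Theorems~\ref{thmA} and~\ref{thmB} remain true if $\Sigma$-mixing is replaced by the assumption that
\[
\mu(A\cap T^{-n}B)\le\big(\gamma\mu(A)+\phi(n)\big)\,\mu(B)
\]
for all $n\ge1$, all Borel sets $B$ and all balls $A=B(y,r)$ with $0<r\le R(y)$.
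\end{proposition}

\begin{proof}
It suffices to reprove Proposition~\ref{prop}. Shrink $F$ so that $R\ge2^{1-k}$ on $F$ for some $k\ge0$, and consider only those $m$ for which $\rho_m\le2^{-k}$. If $|U|\le2^{-k}$, the assumption applies to all the balls used in Steps 2 and 3. So \eqref{diag} and \eqref{off} hold up to a factor $\gamma$, and
\[
\E\,\sigma_m^x(U)^2\lesssim\nu(U)|U|^u .
\]
Each larger cube is a union of at most $2^{kd}$ cubes of $\D_k$, so it obeys the same bound, with a constant that also depends on $k$. Thus the functions $g_m(x,U)=\sigma_m^x(U)$ form a bounded sequence in the Hilbert space with squared norm $\sum_{U\in\D}|U|^{-s}\,\E\,g(x,U)^2$. Let $g$ be the weak limit of a subsequence.

The sums defining $S_i(Tx)$ and $S_i(x)$ differ by two terms, so
\[
\E\,|g_m(Tx,U)-g_m(x,U)|\le\frac1m\sum_{i\ge m}\frac{2p_i}{N_i}\le\frac2{N_m}\longrightarrow0 .
\]
Hence $g(\cdot,U)$ is $T$-invariant. By ergodicity and \eqref{mean}, it equals $\nu(U)$ almost everywhere. By Mazur's lemma, a weak limit is a norm limit of convex combinations. So there are finite convex combinations $\widetilde\sigma_m^x$ of the measures $\sigma_{m'}^x$, $m'\ge m$, with $\E\,\|\widetilde\sigma_m^x-\nu\|_s^2\to0$. They are carried by $V_m(x)$ and are absolutely continuous with respect to $\nu$. We conclude as in Step 4.
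\end{proof}

\subsection{Random coverings and the energy method}

The proof of Proposition~\ref{prop} uses only two properties of the points $X_n=T^nx$. Each has law $\mu$, and
\[
\mathbb P(X_n\in A,\ X_{n'}\in B)\le\big(\mu(A)+\phi(n'-n)\big)\,\mu(B)\qquad(n<n')
\]
for the balls $A$ and the Borel sets $B$ of Definition~\ref{def}. Theorems~\ref{thmA} and~\ref{thmB} therefore hold for every sequence of random points with these properties. This includes pairwise independent points, so we also recover statements (A) and (B) of \cite{JJMS}.

In \cite[Section 8.2]{D}, Daviaud asks for a potential-theoretic method that covers both the random and the dynamical settings. The obstacle he identifies is that \eqref{mix} cannot hold for all Borel sets $A$, except in trivial cases. It does not arise here, because the function evaluated at the earlier time is either bounded by a multiple of the indicator of one ball (Step 2) or is a positive superposition of such indicators (Step 3).

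We have not considered the range $s_{\ur}>\udimH\mu$, where the multifractal structure of $\mu$ enters. For that range, see \cite{FST,LS,D} and, in the random case, \cite{EP,JMS}.

\end{document}
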